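\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\crg}{cr}
\DeclareMathOperator{\lc}{lcr}
\DeclareMathOperator{\rlc}{\overline{lcr}}
\DeclareMathOperator{\plc}{\widetilde{lcr}}

\begin{document}

\title{The local crossing number of $K_n$ beyond rectilinear drawings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{local crossing number} $\lc(K_n)$ is the least $k$ such that
$K_n$ can be drawn in the plane with at most $k$ crossings on each edge.
\'Abrego and Fern\'andez-Merchant found its exact value for straight-line
drawings, which is $n^2/9+O(n)$.

We extend their result to pseudolinear drawings for every $n\ne 14$, and we
show that it fails in the leading term for simple drawings. More precisely,
$\lc(K_n)/n^2$ converges, and
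\[
\frac{2}{27}\le \lim_{n\to\infty}\frac{\lc(K_n)}{n^2}\le
\frac{665}{6084}<\frac19 .
\]
Both bounds improve the previous constants, $1/16$ and $1/9$.
\end{abstract}

\section{Introduction}

We study drawings of the complete graph $K_n$ whose edges may be curved. In a
\emph{drawing}, the vertices are distinct points of the plane and the edges
are simple arcs with no vertex in their interiors. As usual, edges meet in
finitely many points, and a common interior point is a proper crossing of
exactly two edges. A drawing is \emph{simple} if any two edges share at most
one point, and \emph{rectilinear} if its edges are line segments. It is
\emph{pseudolinear} if its edges extend to \emph{pseudolines}: simple curves,
unbounded in both directions, any two of which meet exactly once and cross
there. Rectilinear drawings are pseudolinear, and pseudolinear drawings are
simple.

For a drawing $D$, let $\lc(D)$ be the maximum number of crossings on one of
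its edges. The minimum of $\lc(D)$ over all drawings of $K_n$ is the
\emph{local crossing number} $\lc(K_n)$, a notion that goes back to Ringel
(see \cite{GJS68,Sch}). Restricting the minimum to pseudolinear or to
rectilinear drawings gives $\plc(K_n)$ and $\rlc(K_n)$. Thus
$\lc(K_n)\le\plc(K_n)\le\rlc(K_n)$.

Lara, Rubio-Montiel, and Zaragoza \cite{LRZ15} placed the vertices on three
flat arcs and obtained $\rlc(K_n)\le n^2/9+O(n)$. \'Abrego and
Fern\'andez-Merchant \cite{AF17} then solved the rectilinear problem. With
\[
f(n)=\left\lceil \frac12\left\lceil\frac{n-3}{3}\right\rceil
\left(n-3-\left\lceil\frac{n-3}{3}\right\rceil\right)\right\rceil ,
\]
their theorem states that
\begin{equation}\label{eq:AF}
\rlc(K_n)=f(n)\ \text{ for } n\notin\{8,14\},\qquad
\rlc(K_8)=4,\qquad \rlc(K_{14})=15 .
\end{equation}
The two exceptional values exceed $f(n)$ by one and rely on computations, the
second by Aichholzer.

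Much less is known about $\lc(K_n)$. Curved edges help for some small $n$;
for instance, $\lc(K_8)\le 3$ (see \cite{ABKS}). However, we know of no
earlier drawings that improve the constant $1/9$. The earlier asymptotic
lower bounds come from averaging over the edges, which gives
$\lc(K_n)\ge 2\crg(K_n)/\binom n2$, where $\crg$ is the crossing number. In
\cite{AF17} this yields the constant $1/18.62$. The recent proof of the
Harary--Hill conjecture by OpenAI \cite{OAI} (see also Balko \cite{Bal})
shows that $\crg(K_n)=n^4/64+O(n^3)$, so the averaging bound is
$n^2/16+O(n)$ and can go no further. Altogether,
\[
\frac1{16}n^2-O(n)\le \lc(K_n)\le \frac19n^2+O(n).
\]

It is natural to ask whether \eqref{eq:AF} survives, at least asymptotically,
when the edges need not be straight. Our main result shows that it does not,
and improves both constants above.

\begin{theorem}\label{th:main}
The limit $\lambda=\lim_{n\to\infty}\lc(K_n)/n^2$ exists, and
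\[
0.074<\frac2{27}\le\lambda\le\frac{665}{6084}<0.1094 .
\]
More precisely, for $n\ge3$,
\[
\frac2{27}n^2-n\le \lc(K_n)\le\frac{665}{6084}n^2+O(n),
\]
and the upper bound holds with simple drawings.
\end{theorem}

In contrast, the exact formula does survive for pseudolinear drawings.

\begin{theorem}\label{th:pseudo}
If $n\ge 3$ and $n\notin\{8,14\}$, then $\plc(K_n)=f(n)$. In addition,
$\plc(K_8)=4$ and $\plc(K_{14})\in\{14,15\}$.
\end{theorem}

The lower bound in Theorem \ref{th:main} rests on a separation lemma valid in
every drawing (Lemma \ref{lem:far}), which we prove by the fundamental cycle
method of Lipton and Tarjan \cite{LT79}. For the upper bound, we add three
small clusters to the three-arc configuration of \cite{LRZ15} and route their
edges so that few of them meet any heavily crossed edge. Theorem
\ref{th:main} uses neither \eqref{eq:AF} nor the Harary--Hill formula.

Sections \ref{sec:lower} and \ref{sec:pseudo} contain the lower bounds for
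arbitrary and for pseudolinear drawings, and Section \ref{sec:constr} contains
the construction. We deduce the two theorems in Section \ref{sec:proofs} and
discuss what remains open in Section \ref{sec:final}.

\section{Lower Bound for Arbitrary Drawings}\label{sec:lower}

Let $D$ be a drawing of $K_n$. Its \emph{planarization} is the connected plane
multigraph $H$ whose \emph{nodes} are the vertices and the crossings of $D$,
and whose edges are the pieces of edges between consecutive nodes. The faces
of $H$ are the \emph{cells} of $D$. The \emph{distance} between two cells is
their distance in the dual graph of $H$. Equivalently, it is the least number
of times that a curve joining them and avoiding the nodes crosses an edge.

\begin{lemma}\label{lem:far}
If $F_0$ is a cell of a drawing of $K_n$ with $n\ge3$, then some cell is at
distance at least $n^2/9-n/3$ from $F_0$.
\end{lemma}

\begin{proof}
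The case $n=3$ is trivial, so let $n\ge4$. Let $\rho$ be the largest distance
from $F_0$ to a cell, and let $T$ be a breadth-first spanning tree of the dual
graph rooted at $F_0$. Every path in $T$ has length at most $2\rho$. By planar
duality, the edges of $H$ whose duals are not in $T$ form a spanning tree $T'$
of $H$.

Give weight $1$ to the vertices of $K_n$ and weight $0$ to the crossings.
Choose a node $c$ such that every component of $T'-c$ has weight at most
$n/2$, and order these components cyclically according to the edges that join
them to $c$. Some block of consecutive components has total weight $a$ with
\[
\frac n3\le a\le\frac{2n}3 .
\]
Indeed, if one component has weight at least $n/3$, then we take it alone.
Otherwise, we add consecutive components until the weight first reaches $n/3$.
The block is not all of $T'-c$, because $2n/3<n-1$.

In the rotation of $H$ at $c$, consider the corner just before the edge of
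$T'$ leading to the first component of the block, and the corner just after
the edge leading to the last one. Let $F$ and $F'$ be the cells containing
these corners. Draw a simple closed curve $\gamma$ that leaves $c$ through the
first corner, follows the path of $T$ from $F$ to $F'$, and returns to $c$
through the second corner. This curve meets $T'$ only at $c$. Hence the block
lies on one side of $\gamma$ and the remaining components lie on the other.
Apart from $c$, the curve meets the drawing in at most $2\rho$ points, and
each of them belongs to a single edge of $K_n$.

Every edge of $K_n$ with endpoints on opposite sides of $\gamma$ meets
$\gamma$. If $c$ is a crossing, then there are $a(n-a)$ such edges and at most
two pass through $c$. If $c$ is a vertex, then there are $a(n-1-a)$ such edges
and none passes through $c$. In both cases,
\[
2\rho\ge a(n-a)-\max\{2,a\}\ge\frac29n^2-\frac23n .\qedhere
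\]
\end{proof}

Because every cell borders an edge, no cell can be too far from a vertex. This
gives the lower bound.

\begin{theorem}\label{th:lower}
If $n\ge3$, then $\lc(K_n)\ge\frac2{27}n^2-n$.
\end{theorem}

\begin{proof}
Let $D$ be a drawing of $K_n$ and $L=\lc(D)$. Fix a vertex $v$ and a cell
$F_0$ incident to $v$. Any cell $F$ has a piece of some edge $e$ on its
boundary. In one of the two directions, this piece is separated from an
endpoint $u$ of $e$ by at most $L/2$ crossings.

Starting in $F$, walk alongside $e$ to $u$. If $u\ne v$, turn around $u$ until
reaching the edge $uv$, and walk alongside $uv$ to $v$. Finally, turn around
$v$ until reaching $F_0$. The two walks cross at most $L/2$ and $L$ edges, and
each turn crosses at most $(n-1)/2$ edges. Thus every cell is within distance
$3L/2+n-1$ of $F_0$. By Lemma \ref{lem:far},
\[
\frac32L+n-1\ge\frac19n^2-\frac13n ,
\]
and so $L\ge\frac2{27}n^2-\frac89n$.
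\end{proof}

\section{Lower Bound for Pseudolinear Drawings}\label{sec:pseudo}

We use three properties of a pseudolinear drawing of $K_n$, for which we refer
to Arroyo, McQuillan, Richter, and Salazar \cite{AMRS}.
\begin{itemize}
\item The drawing is simple.
\item Triangles are \emph{convex}: if both endpoints of an edge lie in the
closed disc bounded by a $3$-cycle, then so does the whole edge.
\item The unbounded cell is bounded by a cycle of uncrossed edges, called the
\emph{hull}.
\end{itemize}
The next proof follows the strategy of the separation lemma in \cite{AF17}.
One case, which occurs only for $n\equiv1\pmod3$, needs three edges instead of
a path of length two.

\begin{theorem}\label{th:pseudolower}
If $n\ge3$, then $\plc(K_n)\ge f(n)$.
\end{theorem}

\begin{proof}
We may assume that $n\ge5$, as $f(3)=f(4)=0$. Set $N=n-3$ and
$k=\lceil N/3\rceil$, so that $1\le k\le N-k$ and $N\ge 3k-2$. Suppose that
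every edge of some pseudolinear drawing has fewer than $k(N-k)/2$ crossings.
Let $\Delta$ be the closed disc bounded by the hull.

Consider a path with one or two edges that cuts $\Delta$ into two parts, with
both ends on the hull. At least $N$ vertices are off the path, and every edge
between the two parts crosses it. If each part had at least $k$ of these
vertices, then the path would have at least $k(N-k)$ crossings. Therefore
\begin{equation}\label{eq:small}
\text{one of the two parts has at most $k-1$ vertices off the path.}
\end{equation}

Let $p_1,\dots,p_h$ be the hull in cyclic order. Let $c_j$ be the number of
vertices cut off by $p_1p_j$ on the side of $p_2,\dots,p_{j-1}$, where $c_2=0$
and $c_h=n-2$. Take the least $j$ with $c_j\ge k$, and rename
$p_1,p_{j-1},p_j$ as $q_1,q_2,q_3$, with indices modulo $3$. Let $X$ be the
set of vertices inside the triangle $q_1q_2q_3$, and let $Y_i$ be the set of
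vertices beyond its side $q_{i+1}q_{i+2}$. These four sets partition the $N$
vertices other than $q_1,q_2,q_3$. The choice of $j$ and \eqref{eq:small} give
$|Y_i|\le k-1$ for each $i$.

For $r\in X$, the edges $rq_1,rq_2,rq_3$ stay in the triangle and cut $\Delta$
into three sectors. Let $S_i(r)$ consist of $Y_i$ and the vertices inside the
triangle $q_{i+1}rq_{i+2}$. The sizes of these three sets add up to $N-1$. The
path $q_{i+1}rq_{i+2}$ has $|S_i(r)|$ vertices on one side and $N-|S_i(r)|$ on
the other.

First suppose that some $r\in X$ has $|S_i(r)|\le k-1$ for all $i$. Then
$N=3k-2$ and all three sizes equal $k-1$. There are $3(k-1)^2$ edges between
different sets $S_i(r)$, and $3(k-1)$ edges that join some $q_i$ to $S_i(r)$.
Each of them crosses $rq_1$, $rq_2$, or $rq_3$. Hence one of these three edges
has at least $k(k-1)=k(N-k)/2$ crossings, a contradiction.

It follows that the sets $X_i=\{r\in X:|S_i(r)|\ge k\}$ cover $X$. We claim
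that $|X_i\cup Y_{i+1}|\le k-1$. This is clear if $X_i$ is empty. Otherwise,
choose $r\in X_i$ with $|S_i(r)|$ minimum. If $r'\in X\cap S_i(r)$, then by
convexity the triangle $q_{i+1}r'q_{i+2}$ lies in the triangle
$q_{i+1}rq_{i+2}$. So $S_i(r')$ is a proper subset of $S_i(r)$, and
$r'\notin X_i$. Thus $X_i\cup Y_{i+1}$ is disjoint from $S_i(r)$, and its size
is at most $N-|S_i(r)|$. By \eqref{eq:small}, this is at most $k-1$, as
claimed.

The three sets $X_i\cup Y_{i+1}$ cover all $N$ vertices. Hence $N\le3(k-1)$,
which is a contradiction.
\end{proof}

\section{The Construction}\label{sec:constr}

In this section we prove the following bound. For comparison, $n^2/9=169t^2$
when $n=39t$.

\begin{theorem}\label{th:constr}
For every positive integer $t$, there is a simple drawing of $K_{39t}$ with at
most $\frac{665}4t^2+O(t)$ crossings on each edge.
\end{theorem}

We draw on the cylinder $(\mathbb R/6\mathbb Z)\times\mathbb R$, which is
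homeomorphic to the plane minus a point. The six vertical lines
$\ell_j=\{j\}\times\mathbb R$ divide it into six \emph{strips}. If $j$ is odd,
then $\ell_j$ is \emph{long} and carries $12t$ vertices, at heights
$(i-\frac12)/t$ for $1\le i\le12t$. If $j$ is even, then $\ell_j$ is
\emph{short} and carries $t$ vertices, at heights $(i-\frac12)/t$ for
$1\le i\le t$. We write $x,y\in(0,12)$ for heights of vertices on long lines
and $z,w\in(0,1)$ for heights of vertices on short lines. No vertex has
integer height.

An edge is \emph{vertical} if its endpoints are on the same line. Vertical
edges are drawn as thin arcs immediately to the right of a long line, or
immediately to the left of a short line.

Every other edge is \emph{transversal} and runs from left to right through at
most three strips. Its \emph{itinerary} lists its heights on the consecutive
lines that it meets. The entries $-$ and $+$ stand for heights below and above
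all the vertices. The itineraries are as follows.
\[
\begin{array}{c|c|l|l|r}
\text{Type}&\text{First line}&\text{Itinerary}&\text{Condition}&\text{Size}\\
\hline
P&\text{long}&(x,-,y)&x<10\text{ and }y<2&20\\
Q&\text{long}&(x,+,y)&x>10\text{ or }y>2&124\\
W&\text{long}&(x,z)&&12\\
E&\text{short}&(z,y)&&12\\
B&\text{short}&(z,-,w)&&1\\
R&\text{long}&(x,-,-,z)&x<5&5\\
C&\text{short}&(z,-,-,y)&5<y<8&3\\
G&\text{short}&(z,2,+,y)&8<y<11&3\\
S&\text{short}&(z,+,+,y)&11<y&1
\end{array}
\]
Each pair of vertices on different lines appears exactly once, with the last
four types covering the pairs on opposite lines. The edges of type $X$ that
start on $\ell_j$ form the \emph{bundle} $X_j$. The last column is the number
of edges in a bundle divided by $t^2$. The itineraries are invariant under the
rotation $j\mapsto j+2$.

The long lines alone behave like the three arcs of \cite{LRZ15}, with about
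$144t^2$ crossings on the most heavily crossed edges. Adding the short lines
raises $n^2/9$ by $25t^2$, but we will see that it raises the maximum number
of crossings by only about $22.25t^2$.

The strips shared by two transversal edges are consecutive. We call the lines
that bound these strips the \emph{common lines} of the two edges.

\begin{lemma}\label{lem:rule}
The itineraries can be realized by a simple drawing with the following
properties.
\begin{itemize}
\item[(a)] Two transversal edges with no common endpoint cross if and only if
they share a strip and their orders on the first and last common lines are
opposite.
\item[(b)] A vertical edge $e$ is crossed precisely by the vertical edges of
its line whose endpoints alternate with those of $e$, and by the transversal
edges that use the strip of $e$ and meet its line strictly between the
endpoints of $e$.
\end{itemize}
\end{lemma}

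\begin{proof}
On each line, reserve small vertex-free intervals for the entries $-$, $2$,
and $+$. Edges with the same such entry pass through distinct points of the
corresponding interval, in the following order. Compare their itineraries
lexicographically, reading backwards from this line. If they agree all the way
back to a common left endpoint, compare them reading forwards instead. Join
the consecutive points of each edge by segments, choosing the points so that
no three edges cross at one point.

With this rule, equal entries never make two edges change their order. So
compare the entries of two edges on their common lines and discard the ties.
The number of crossings between the edges is the number of sign changes in the
resulting sequence.

A common endpoint can lie only on the first or last common line. Hence two
crossings, or a crossing between adjacent edges, would require different
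entries on an inner common line. By symmetry, this line is $\ell_2$ or
$\ell_1$.

On $\ell_2$, the bundles $Q_1,G_0,S_0$ pass above $P_1,R_1,C_0$. The bundles
$G_0$ and $S_0$ are also strictly above the latter three on $\ell_3$. The
bundle $Q_1$ is strictly above $R_1$ on $\ell_3$, and strictly above $C_0$ on
$\ell_1$. By the conditions in the table, an edge of $Q_1$ is strictly above
an edge of $P_1$ on at least one of $\ell_1$ and $\ell_3$.

On $\ell_1$, the bundles $G_0,S_0$ pass above $B_0,R_5,C_0$, and $S_0$ passes
above $G_0$. The bundles $G_0,S_0$ are also strictly above $B_0,R_5,C_0$ on
$\ell_2$. On $\ell_3$, the bundles $C_0,G_0,S_0$ end in this order from bottom
to top.

In every case, the edge that is higher on the inner line is also strictly
higher at one end of the common range, and it is not lower on any inner line.
So there is at most one sign change, and there is none if the edges are
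adjacent. This also proves (a).

Finally, draw the vertical edge between heights $a<b$ as the parabolic arc
whose horizontal distance from its line at height $s$ is $\eta(s-a)(b-s)$. If
$\eta>0$ is small enough and generic, then (b) holds and the drawing remains
simple.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:constr}]
We bound the number of crossings on one edge of each type, using Lemma
\ref{lem:rule}. All counts are in units of $t^2$. We replace the number of
vertices in an interval by $t$ times its length, which changes the total by
$O(t)$. Bundles that are not mentioned contribute nothing.

Let
\[
I(x,y)=x(12-y)+y(12-x).
\]
An edge with heights $x$ on $\ell_1$ and $y$ on $\ell_3$ is crossed by
$I(x,y)$ edges of $P_1\cup Q_1$. With $v=12-x-y$, we have
\begin{equation}\label{eq:id}
x(12-x)+I(x,y)=144-v^2-y(12-y).
\end{equation}

\begin{itemize}
\item[$(Q)$] Consider $(x,+,y)\in Q_1$. The vertical edges, $P_1\cup Q_1$,
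$W_1$, and $E_2$ contribute $x(12-x)$, $I(x,y)$, $12-x$, and $12-y$. By
\eqref{eq:id}, these add up to
\[
156+v-v^2-y(12-y)\le156.25-y(12-y).
\]
The other contributions are at most the following, where $y<2$ forces $x>10$.
\[
\begin{array}{c|cccccc|c}
&R_1&C_0&G_0&G_2&S_0&S_2&\text{Sum}\\ \hline
y<2&0&3&3&3&0&1&10\\
2<y<8&5&3&3&0&0&1&12\\
8<y&5&0&3&0&1&1&10
\end{array}
\]
In the middle row, $y(12-y)\ge20$. So the total is always at most $166.25$.

\item[$(P)$] Consider $(x,-,y)\in P_1$. The vertical edges, $P_1\cup Q_1$,
$W_1$, $E_2$, and $R_1$ contribute $x(12-x)$, $I(x,y)$, $x$, $y$, and
$\max\{5-x,0\}$. The bundles $B_0,B_2,R_5,C_0,C_2,G_0$ have total size $16$.
By \eqref{eq:id}, the total is at most
\[
172-v^2-v-y(12-y)+\max\{5-x,0\}.
\]
If $x<5$, then $v>5$ and this is less than $147$. If $x>5$, then
$v>2-y>0$ gives $v^2+v+y(12-y)\ge6+7y$, so the total is at most $166$.

\item[$(W)$] Consider $(x,z)\in W_1$. It is crossed by the vertical edges of
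$\ell_1$ that span $x$, the edges of $P_1$ that start above $x$, and the edges
of $Q_1$ that start below $x$. These contribute
\[
x(12-x)+2\max\{10-x,0\}+12x-2\min\{x,10\}.
\]
This equals $120-(10-x)^2$ for $x<10$ and $124-(12-x)^2$ for $x>10$. The other
edges in this strip are those of $W_1,B_0,R_1,R_5,C_0,G_0,S_0$ and the
vertical edges of $\ell_2$, of total size $30.5$. The total is at most
$154.5$.

\item[$(E)$] Consider $(z,y)\in E_2$. It is crossed by the edges of $P_1$ that
end above $y$ and the edges of $Q_1$ that end below $y$. These contribute
$20-8y$ for $y<2$ and $12y-20$ for $y>2$, so at most $124$. The other bundles
in this strip are $E_2$, $B_2$, $R_1$, and $C_j,G_j,S_j$ for $j\in\{0,2\}$, of
total size $32$. The total is at most $156$.

\item[$(B)$] An edge of $B_0$ crosses no edge of type $Q$, no vertical edge of
a long line, and no edge of $P_3$. All the remaining edges of the drawing have
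total size $40+3(12+12+1+12+\frac12)=152.5$.

\item[$(R)$] Consider $(x,-,-,z)\in R_1$, where $x<5$. The vertical edges
contribute $x(12-x)+z(1-z)\le35.25$. The sets $P_1\cup Q_1$, $P_3$, $W_1$, and
$W_3$ contribute $12x$, $20$, $x$, and $12z$. The bundles
$B_0,B_2,R_1,R_3,R_5,C_0,C_2,G_0$ have total size $26$. The total is at most
\[
35.25+60+20+5+12+26=158.25 .
\]

\item[$(C)$] Consider $(z,-,-,y)\in C_0$, where $y<8$. The sets $P_5$,
$P_1\cup Q_1$, $E_0$, and $E_2$ contribute $20$, $12y$, $12z$, and $y$. The
bundles $B_0,B_2$, $R_1,R_5$, $C_0,C_2,C_4$, $G_0,G_2$, and $S_0$ have total
size $28$. The total is at most
\[
20+96+12+8+28=164 .
\]

\item[$(G)$] Consider $(z,2,+,y)\in G_0$, where $8<y<11$. The vertical edges
of $\ell_1$ contribute $20$, and $P_1\cup Q_1$ contributes $I(2,y)=24+8y$. The
bundle $G_0$ contributes $z(11-y)+(1-z)(y-8)$. The other contributions are
\[
\begin{array}{cccccccccc}
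Q_5&E_0&W_1&E_2&B_0&R_1&C_0&C_4&S_0&S_2\\ \hline
4&2+8z&10&12-y&1-z&3&3-3z&3&z&1
\end{array}
\]
The total is
\[
83+7y+5z+z(11-y)+(1-z)(y-8).
\]
This increases with $y$, and at $y=11$ it equals $163+2z\le165$.

\item[$(S)$] Consider $(z,+,+,y)\in S_0$, where $y>11$. The sets $Q_5$,
$P_1\cup Q_1$, $E_0$, and $E_2$ contribute $124$, $12(12-y)$, $12(1-z)$, and
$12-y$. The bundles $B_0,C_0,G_0,G_4,S_0,S_2,S_4$ have total size $13$. The
total is at most
\[
124+12+12+1+13=162 .
\]
\end{itemize}

It remains to consider the vertical edges. For one of length $\delta$ on
$\ell_1$, the vertical edges and $P_1\cup Q_1$ contribute
$\delta(12-\delta)+12\delta\le144$. The bundles $W_1,R_1,G_0$ have total size
$20$, so the total is at most $164$. A vertical edge of $\ell_2$ is crossed
only by $W_1$, $B_0$, $R_5$, and vertical edges of $\ell_2$, of total size
$18.5$.

Every edge therefore has at most $166.25\,t^2+O(t)$ crossings.
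\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:pseudo}}
\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{th:main}]
The lower bound is Theorem \ref{th:lower}. For the upper bound, apply Theorem
\ref{th:constr} with $t=\lceil n/39\rceil$ and delete $39t-n$ vertices. The
resulting simple drawing has at most
\[
\frac{665}{4\cdot39^2}n^2+O(n)=\frac{665}{6084}n^2+O(n)
\]
crossings on each edge.

The existence of the limit follows from the usual blow-up argument. Take an
optimal drawing of $K_m$ and a small disc around each vertex. Put $t$ new
vertices in each disc. Outside the discs, replace each edge by $t^2$ parallel
arcs, one for each pair of new vertices in the two discs that it joins.
Complete this to a drawing of $K_{tm}$ with generic straight segments inside
the discs. Each disc contains at most $mt^2$ segments, and each new edge has
at most $t^2\lc(K_m)$ crossings outside the discs. Hence
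\[
\lc(K_{tm})\le t^2\bigl(\lc(K_m)+2m\bigr).
\]
Since $\lc(K_n)$ is nondecreasing in $n$, it follows that for every $m$,
\[
\limsup_{n\to\infty}\frac{\lc(K_n)}{n^2}\le\frac{\lc(K_m)}{m^2}+\frac2m .
\]
Taking the lower limit as $m\to\infty$ shows that $\lambda$ exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pseudo}]
By Theorem \ref{th:pseudolower}, $f(n)\le\plc(K_n)\le\rlc(K_n)$. Together with
\eqref{eq:AF} and $f(14)=14$, this proves the statement for $n\ne8$.

Goodman and Pollack \cite{GP80} proved that every arrangement of at most eight
pseudolines is stretchable. In dual form, this says that the orientations of
the triples in a pseudolinear drawing of $K_8$ are those of some set of eight
points in general position. These orientations determine which pairs of edges
cross. Therefore $\plc(K_8)=\rlc(K_8)=4$.
\end{proof}

\section{Final Remarks}\label{sec:final}

Theorem \ref{th:main} shows that $\rlc(K_n)/\lc(K_n)$ tends to a limit between
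$676/665$ and $3/2$. It also shows that the largest complete graph that can be
drawn with at most $k$ crossings per edge has $(\lambda^{-1/2}+o(1))\sqrt k$
vertices, where $3.02<\lambda^{-1/2}<3.68$. The earlier bounds placed the
coefficient between $3$ and $4$.

We have not determined $\lambda$, and we do not expect either bound to be
tight. The parameters in Section \ref{sec:constr} were taken to be integers so
that the count can be checked by hand. In the other direction, Lemma
\ref{lem:far} retains the constant $1/9$ in every drawing, and the factor
$3/2$ is lost only in passing from a distant cell to a vertex. Theorem
\ref{th:constr} shows that some loss in this step is unavoidable.

Some smaller questions also remain. Is $\plc(K_{14})$ equal to $14$ or to
$15$? Is the constant $1/9$ correct for drawings with $x$-monotone edges, or
for geodesic drawings on the sphere?

\end{document}
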